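# Reach and Limits of Distimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distimation estimates a noisy entangled state from the syndromes that distillation produces anyway. It has been established for a few Bell-pair circuits, with sample complexity $O(1/\varepsilon^2)$. This article extends it to every stabilizer state and determines its statistical limit. We give an exact criterion for a protocol to reveal the state's diagonal, and one estimator for all protocols that meet it. At infidelity $\eta$, the estimator reaches Euclidean error $\varepsilon$ from $O((\eta+\varepsilon)/\varepsilon^2)$ raw copies, for any number of nodes. For explicit short circuits, its mean squared error from $M$ copies is at most $(1+O(\eta))\,2\eta/M$. No measurement improves the leading constant, even one that is global and destroys every copy, and the constant remains attainable with a yield that tends to one as $\eta\to0$. In contrast, every single-copy local test of a GHZ state is worse by a factor exponential in the number of nodes. We also obtain optimal rates for drifting sources and uncalibrated hardware.

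## I. Introduction

A quantum network must both improve the entanglement it distributes and know how good that entanglement is. The conventional "test-then-distill" pipeline pays for the two services with separate copies. *Distimation*, surveyed by Casapao *et al.* [1], obtains the estimate from the measurement record of distillation.

Existing distimation schemes treat Bell pairs, one circuit at a time. They use three variants of the BBPSSW protocol [2], [3], double selection [4], or a 4-to-1 circuit [5]. The central guarantee is a sample complexity of $O(1/\varepsilon^2)$, the same scaling as tomography. The survey leaves open a general recipe, imperfectly known hardware, drifting sources and graph states. For graph states, it suggests that only the fidelity or the dominant entries may be practically accessible.

Graph-state diagonals can be learned by two-copy Bell sampling [6], [7]. The best bound, due to Moreno, Elkouss and Soeda [8], is $O(\log(1/\delta)/\varepsilon^2)$ copies for Euclidean error $\varepsilon$, when the fidelity exceeds $1/2$ by a constant. These methods destroy all the copies they use. The authors of [8] ask whether the same efficiency is possible without quantum memory.

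This article shows four things.

1. A rank condition decides whether a protocol supports distimation. One estimator then applies, with optimal dependence on accuracy, confidence and infidelity (Theorems 1 and 2).
2. At high fidelity, distillation of any stabilizer state can match the best global destructive measurement, *including the constant*, while keeping almost all copies (Theorems 3 and 4(a)). For isotropic Bell pairs, the mean squared error falls by a factor of 3 against [3] and $4/3$ against [4].
3. Single-copy local tests of GHZ states are exponentially worse (Theorem 4(b)). This answers the question of [8] in the negative.
4. The estimator has optimal sensitivity to drift and to unmodeled noise (Section IV).

Several ingredients are borrowed. Taking logarithms of Fourier coefficients of syndrome data is the method of Wagner *et al.* [9], and related identifiability criteria for error correction appear in [10]–[12]. Parseval's identity and projection onto the simplex are used as in [6], [8]. The distillation codes are all known.

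## II. Estimation in the network stack

The link layer distributes copies of a state $\rho$ that approximates an $m$-qubit stabilizer state, with one qubit per node. Bell pairs are the case $m=2$.

For a *label* $e\in\mathbb F_2^m$, let $|\Psi_e\rangle$ be the state on which the $j$th stabilizer generator has eigenvalue $(-1)^{e_j}$. The estimation unit must report the *diagonal* $p(e)=\langle\Psi_e|\rho|\Psi_e\rangle$. The infidelity is $\eta=1-p(0)$, and a copy with a nonzero label is *faulty*.

Write $\chi_w(e)=(-1)^{w\cdot e}$. The stabilizer expectation values are $\lambda(w)=\sum_e p(e)\chi_w(e)$, and Parseval's identity reads

$$\|p-p'\|_2^2=\operatorname{avg}_w\,(\lambda(w)-\lambda'(w))^2. \tag{1}$$

We measure error in this norm, which bounds the error in the fidelity and in every other entry. If $p$ has $K$ nonzero entries, the trace distance between diagonals is $\sum_e(p(e)-p'(e))_+\le\sqrt K\,\|p-p'\|_2$, as in [8]. For Bell pairs, $K\le4$.

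## III. Distimation

We first describe the protocols and assumptions, then construct the estimator, and finally compare it with other strategies.

### A. Distillation revisited

An $n$-to-$k$ protocol acts on a *block* of $n$ copies. Each syndrome bit is the eigenvalue of a product of stabilizers of these copies. The syndrome therefore has the form

$$s=T_1e_1+\dots+T_ne_n,$$

with linear maps $T_i$ over $\mathbb F_2$. The measured products are diagonal in the label basis. We may thus treat the $e_i$ as independent draws from $p$, whatever the off-diagonal entries of $\rho$. Circuits used in rotation count as one larger block.

Three families have this form.

- **Bilocal Clifford protocols** act on Bell pairs [13].
- **CSS protocols** act on states whose generators are of $Z$ type and $X$ type, such as GHZ and two-colorable graph states [14], [15]. Labels split accordingly as $e=(a,b)$. Each node measures $Z^h$ for $h\in\mathcal C_Z$ and $X^g$ for $g\in\mathcal C_X$, where $\mathcal C_Z\perp\mathcal C_X$ are binary codes of length $n$. This reveals $a_h=\sum_ih_ia_i$ and $b_g=\sum_ig_ib_i$.
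- **Universal protocols** act on any stabilizer state [15]. Each node measures $X^h$ and $Z^h$ for $h$ in a self-orthogonal code $\mathcal C$, which reveals $e_h=\sum_ih_ie_i$. Orthonormal words $l_1,\dots,l_k\in\mathcal C^\perp$ define $k$ output copies. After a known Pauli correction, their labels are $e_{l_j}$.

### B. Assumptions

The nodes run $N$ blocks, using $M=nN$ raw copies. We make three assumptions.

(i) A known $\gamma>0$ satisfies $\lambda(w)\ge\gamma$ for all $w$. Fidelity at least $(1+\gamma)/2$ suffices.

(ii) Characterized Pauli noise in the hardware adds an independent shift to $s$. The shift is nonzero with probability $\zeta<1/2$, so its known Fourier transform satisfies $f(y)\ge1-2\zeta$. By independence,

$$\mu(y):=\mathbb E\,\chi_y(s)=f(y)\prod_{i=1}^n\lambda(T_i^{\mathsf T}y)\ \ge\ \tau:=(1-2\zeta)\gamma^n. \tag{2}$$

(iii) Given all earlier syndromes, each actual syndrome has a law within total variation distance $\xi$ of this model. The parameter $\xi$ covers drift, correlations and uncharacterized noise, and need not be known.

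We call $\zeta=\xi=0$ the *ideal case*.

### C. General framework for distimation

The recipe starts from a statistic that is correct for blocks with a single faulty copy. A *score* for $w$ is a real function $S_w$ of the syndrome such that $S_w(0)=0$ and

$$\sum_{i=1}^nS_w(T_ie)=\chi_w(e)-1\quad\text{for all }e. \tag{3}$$

We take $S_0=0$. The functions $\chi_y-1$, $y\neq0$, are a basis of the functions vanishing at $0$. We can therefore write

$$S_w=\sum_{y\ne0}c_w(y)(\chi_y-1),\qquad \kappa=\max_w\sum_{y\neq 0}|c_w(y)|.$$

Define the *single-fault matrix* by $L(s,e)=\#\{i:T_ie=s\}$ for nonzero $s$ and $e$.

**Theorem 1.** *The following are equivalent:*

*(a) the syndrome law determines $p$ among diagonals with positive $\lambda$;*

*(b) $L$ has full column rank;*

*(c) every $w$ has a score.*

*In that case, for any choice of scores,*

$$\log\lambda(w)=\sum_{y\ne0}c_w(y)\,[\log\mu(y)-\log f(y)]. \tag{4}$$

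*Proof.* Equation (3) says $L^{\mathsf T}S_w=\chi_w-1$. The right-hand sides form a basis, so (c) holds exactly when $L^{\mathsf T}$ is surjective. This is (b).

Assume (c). Since $\chi_y(T_ie)=\chi_{T_i^{\mathsf T}y}(e)$, comparing coefficients in (3) gives

$$\sum_yc_w(y)\,\#\{i:T_i^{\mathsf T}y=w'\}=\mathbf 1[w'=w]\qquad(w'\ne0).$$

Multiply by $\log\lambda(w')$, sum over $w'$, and use (2) with $\lambda(0)=1$. This gives (4), and hence (a).

If (b) fails, take $d\neq0$ with $Ld=0$ and put $u(w)=\sum_{e\ne0}d(e)(\chi_w(e)-1)$. Then $u\not\equiv0$, $u(0)=0$, and

$$\sum_iu(T_i^{\mathsf T}y)=\sum_{s\neq 0}(Ld)(s)\,(\chi_y(s)-1)=0.$$

Let $p$ have full support and positive $\lambda$. For small $t\ne0$, the function $\lambda\exp(tu)$ is the transform of a different probability vector. By (2), it has the same syndrome law, so (a) fails. ∎

Identity (4) is exact, although scores refer only to single faults. It gives the following **estimator**.

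1. Compute the empirical means $\hat\mu(y)$ of $\chi_y(s)$ over all blocks, accepted or rejected.
2. Let $\Lambda$ equal $\log$ on $[\tau,1]$, continued by its tangent line below $\tau$. Set $\hat x_w=\sum_yc_w(y)[\Lambda(\hat\mu(y))-\log f(y)]$.
3. Set $\hat\lambda(w)=\exp(\min\{\hat x_w,0\})$ and $\tilde p(e)=\operatorname{avg}_w\chi_w(e)\hat\lambda(w)$.
4. Return the Euclidean projection $\hat p$ of $\tilde p$ onto the probability simplex.

The projection and the map $x\mapsto\exp(\min\{x,0\})$ are both 1-Lipschitz. By (1),

$$\|\hat p-p\|_2^2\le\|\tilde p-p\|_2^2\le\operatorname{avg}_w(\hat x_w-\log\lambda(w))^2. \tag{5}$$

**Theorem 2.** *Let $\varphi=n\eta+\zeta+\xi$ and $\beta=\log(2/\delta)$. With probability at least $1-\delta$,*

$$\|\hat p-p\|_2\le\frac\kappa\tau\left(\sqrt{\frac{8\varphi\beta}{N}}+\frac{4\beta}{3N}+2\xi\right). \tag{6}$$

*Proof.* Put $\Delta=\hat\mu-\mu$ and $\omega(y)=\operatorname{avg}_w|c_w(y)|/\kappa$, so that $\sum_y\omega(y)\le1$. The function $\Lambda$ is $\tau^{-1}$-Lipschitz. Equations (4), (5) and Cauchy–Schwarz therefore give

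$$\|\hat p-p\|_2\le\frac\kappa\tau\|\Delta\|_\omega,\qquad\|\Delta\|_\omega^2:=\sum_y\omega(y)\Delta(y)^2.$$

For block $t$, let $V_t=(\chi_y(s_t))_y$ and $D_t=V_t-\mathbb E[V_t\mid\text{past}]$. Then $\|D_t\|_\omega\le2$. The syndrome is nonzero with conditional probability at most $\varphi$, so

$$\mathbb E[\|D_t\|_\omega^2\mid\text{past}]\le\mathbb E[\|V_t-\mathbf 1\|_\omega^2\mid\text{past}]\le4\varphi.$$

We apply Pinelis's inequality [16, Thm. 3.4] in its Bernstein form. If Hilbert-space martingale differences have norm at most $a$, and their conditional second moments sum to at most $v$, then their sum has norm at most $\sqrt{2v\beta}+2a\beta/3$ with probability at least $1-2e^{-\beta}$. Taking $a=2$ and $v=4N\varphi$ gives the first two terms of (6).

By assumption (iii), each coordinate of $\mathbb E[V_t\mid\text{past}]$ is within $2\xi$ of $\mu(y)$. This gives the last term. ∎

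In the ideal case, with $n$, $\kappa$ and $\gamma$ fixed, error $\varepsilon$ thus requires only

$$M=O\!\left(\frac{\eta+\varepsilon}{\varepsilon^2}\log\frac2\delta\right). \tag{7}$$

### D. Explicit distimation protocols

For Bell pairs, (3) consists of three linear equations for each $w$. Theorems 1 and 2 therefore settle every bilocal Clifford protocol. For multipartite states, we need scores whose $\kappa$ does not grow with $m$. Call a code *covering* if none of its coordinates vanishes identically.

*Universal protocols with a covering code.* Take

$$S_w=\tfrac2n\left(\operatorname{avg}_{h\in\mathcal C}\chi_w(e_h)-1\right),\qquad\kappa\le 2/n. \tag{8}$$

Each coordinate equals $1$ in half of the codewords. Hence $S_w(T_ie)=(\chi_w(e)-1)/n$, and (3) holds.

*CSS protocols with two covering codes.* For $w=(u,v)$, put $U=\operatorname{avg}_{h\in\mathcal C_Z}\chi_u(a_h)$ and $V=\operatorname{avg}_{g\in\mathcal C_X}\chi_v(b_g)$. Take

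$$S_w=\tfrac1n\big((2U-1)(2V-1)-1\big),\qquad\kappa\le8/n. \tag{9}$$

A single fault $(a,b)$ gives $2U-1=\chi_u(a)$ and $2V-1=\chi_v(b)$. So again $S_w(T_ie)=(\chi_w(e)-1)/n$.

*General CSS protocols.* Distimation is possible exactly when some $h\in\mathcal C_Z$ overlaps some $g\in\mathcal C_X$. Without an overlap, no copy enters checks of both types, and the syndrome law depends only on the marginals of $a$ and $b$. An overlap has even size $o\ge2$, and we take

$$oS_w=\chi_u(a_h)\chi_v(b_g)-1-\Big(1-\frac o{|h|}\Big)(\chi_u(a_h)-1)-\Big(1-\frac o{|g|}\Big)(\chi_v(b_g)-1).$$

In the sum (3), the last two terms cancel the contribution of copies outside the overlap. Thus $\kappa\le3/2$. In particular, multipartite double selection [17], with $h=111$ and $g=011$, reveals all $2^m$ entries.

In all three cases, (7) is independent of the number of nodes. For a fixed protocol, each $\hat\lambda(w)$ costs $O(Nm)$ operations. Any entry of $\tilde p$ can then be computed to accuracy $\varepsilon$ from $O(\beta/\varepsilon^2)$ random values of $w$, as in [7].

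### E. Distimation without loss of information

Call a protocol *separating* if $T_ie=T_je'$ implies $e=e'$. A single fault then reveals its label, though not necessarily its position. The covering protocols above are separating. Hashing recovers every label by using long blocks [18], but at high fidelity separation is enough for estimation.

**Theorem 3.** *Consider a separating protocol in the ideal case, with infidelity at most $\eta<1/2$, and set $\tau=(1-2\eta)^n$. There are scores for which*

$$\mathbb E\|\hat p-p\|_2^2\le\frac{2\eta}M\left[1+B(\tau^{-1}-1)\right]^2 \tag{10}$$

*with $B=\sqrt n$. For the scores (8) and (9), the bound holds with $B=\sqrt2\,n\kappa$.*

*Proof.* Let $H_1$ be the set of all $T_ie$, including $0$, and let $\operatorname{lab}(T_ie)=e$. For a general separating protocol, take $S_w(s)=(\chi_w(\operatorname{lab}s)-1)/n$ on $H_1$ and $S_w(s)=-1/n$ elsewhere. These scores satisfy

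$$S_w(T_ie)=(\chi_w(e)-1)/n,\qquad|S_w|\le2/n.$$

So do (8) and (9), because the average of a character over a code is $0$ or $1$.

The slopes of $\Lambda$ lie in $[1,\tau^{-1}]$. There are therefore numbers $0\le\vartheta(y)\le\tau^{-1}-1$, independent of $w$, with

$$\hat x_w-\log\lambda(w)=\sum_yc_w(y)\Delta(y)+\sum_yc_w(y)\vartheta(y)\Delta(y). \tag{11}$$

We bound the mean square of each sum over the data and a uniformly random $w$.

The first sum is the empirical mean of $S_w$ minus its expectation. The quantity $\operatorname{avg}_wS_w(s)^2$ is $0$ for a block without faults, $2/n^2$ for one fault, and at most $4/n^2$ otherwise. It is thus at most $2/n^2$ times the number of faults, and its expectation is at most $2\eta/n$. The first sum has mean square at most $2\eta/(nN)=2\eta/M$.

For the second sum, note that $\mathbb E\Delta(y)^2\le\mathbb E(\chi_y(s)-1)^2/N\le4n\eta/N$. Minkowski's inequality bounds its root mean square by

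$$(\tau^{-1}-1)\,\kappa\sqrt{4n\eta/N}=\sqrt2\,n\kappa\,(\tau^{-1}-1)\sqrt{2\eta/M}.$$

For the general scores we bound it differently. Let $R$ be the function on syndromes with $\sum_sR(s)\chi_y(s)=\vartheta(y)\Delta(y)$. Since $\Delta(0)=0$, we have $\sum_sR(s)=0$. The second sum then equals

$$\sum_sR(s)S_w(s)=\frac1n\sum_{s\in H_1}R(s)\chi_w(\operatorname{lab}s).$$

Each label has at most $n$ preimages. By Parseval and Cauchy–Schwarz, the square of this expression averages over $w$ to at most $\|R\|_2^2/n$. Moreover,

$$\mathbb E\|R\|_2^2\le(\tau^{-1}-1)^2\operatorname{avg}_y\frac{\mathbb E(\chi_y(s)-1)^2}N\le(\tau^{-1}-1)^2\,\frac{2n\eta}N.$$

The root mean square is therefore at most $\sqrt n\,(\tau^{-1}-1)\sqrt{2\eta/M}$. In both cases, the triangle inequality in (11) and the bound (5) give (10). ∎

This accuracy is compatible with a nearly perfect *yield*, the expected number of outputs per raw copy.

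**Corollary.** *Every stabilizer state has a distillation protocol with yield $1-O(\sqrt\eta)$, output infidelity $O(\eta^{3/2})$, and mean squared error at most $(1+O(\sqrt\eta))\,2\eta/M$, in the ideal case as $\eta\to0$. The implied constants are absolute.*

*Proof.* For even $n\ge6$, use Jones's code [19], generated by $11110\cdots0$ and $11001\cdots1$. It is self-orthogonal and covering. For $1\le j\le n-4$, the words $l_j$ supported on $\{1,3,4+j\}$ are orthonormal and lie in $\mathcal C^\perp$.

Accepting only the zero syndrome gives yield at least $(1-4/n)(1-\eta)^n$. An accepted output is faulty only if one of its three supporting copies and at least one other copy are faulty. Its infidelity is thus at most $3(n-1)\eta^2/(1-\eta)^n$. Take $n=\Theta(\eta^{-1/2})$ and apply (10) with $B\le2\sqrt2$. ∎

### F. Performance evaluation

We compare distimation with two baselines. The first may measure all $M$ copies jointly, across nodes. The second is the test stage of "test-then-distill" without quantum memory. It measures one copy at a time, using adaptively chosen measurements that are fully separable across nodes. This includes every single-copy test based on local operations and classical communication.

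**Theorem 4.** *Fix $0<\eta\le1/2$, and consider the worst case over states of infidelity at most $\eta$.*

*(a) For every target state, every strategy and every $\alpha\in(0,1)$,*

$$\sup_\rho\mathbb E\|\hat p-p\|_2^2\ge\frac{2\eta}M\left[\frac1{(1-\alpha)(1-\eta)}+\frac{4\pi^2}{\alpha^2M\eta}\right]^{-1}.$$

*Error $\varepsilon\le\eta/4$ with failure probability $\delta$ requires $M\ge\frac{\eta}{8\varepsilon^2}\log\frac1{4\delta}$.*

*(b) For the $m$-qubit GHZ state, every single-copy separable strategy and every integer $1\le K<2^{m-1}$,*

$$\sup_\rho\mathbb E\|\hat p-p\|_2^2\ge\frac{\eta^2K}{4\eta M+8\pi^2K^2}. \tag{12}$$

*If $K=\lfloor\eta^2/(150\varepsilon^2)\rfloor$ lies in this range, error $\varepsilon$ with failure probability $0.01$ requires $M>K^2/\eta=\Omega(\eta^3/\varepsilon^4)$.*

*Proof.* We use two standard facts.

- *Van Trees* [20]. If a smooth scalar model has Fisher information at most $J$ on an interval of length $d$, every estimator has mean squared error at least $1/(J+4\pi^2/d^2)$ under the squared-cosine prior on that interval.
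- *Bretagnolle–Huber* [21]. The two error probabilities of a test between laws at relative entropy $D$ sum to at least $e^{-D}/2$.

(a) Fix $e\ne0$ and take the diagonal states with $p(e)=\theta$ and $p(0)=1-\theta$. Any measurement on them can be simulated from the $M$ labels, which are Bernoulli variables. With $\hat\theta=(1+\hat p(e)-\hat p(0))/2$, we have $\|\hat p-p\|_2^2\ge2(\hat\theta-\theta)^2$. On $[(1-\alpha)\eta,\eta]$, the Fisher information is at most $M/((1-\alpha)\eta(1-\eta))$. Van Trees gives the first claim.

The diagonals at $\theta=\eta-2\varepsilon$ and $\theta=\eta$ are more than $2\varepsilon$ apart. Their relative entropy is at most $4\varepsilon^2/(\eta(1-\eta))\le8\varepsilon^2/\eta$ per copy. Bretagnolle–Huber gives the second claim.

(b) Choose $K$ distinct pairs $\{x,\bar x\}$ of complementary, nonconstant $m$-bit strings. For $\sigma\in[-\frac12,\frac12]^K$, let

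$$\rho_\sigma=(1-\eta)|\Psi_0\rangle\langle\Psi_0|+\frac\eta{2K}\sum_{\{x,\bar x\}}\Big(|x\rangle\langle x|+|\bar x\rangle\langle\bar x|+\sigma_x\big(|x\rangle\langle\bar x|+|\bar x\rangle\langle x|\big)\Big).$$

This state has infidelity $\eta$. Its weights on the basis states $(|x\rangle\pm|\bar x\rangle)/\sqrt2$ are $\eta(1\pm\sigma_x)/(2K)$.

Refining a measurement cannot reduce its Fisher information. We may therefore assume that the measurement elements are $|\psi\rangle\langle\psi|$, with $\psi$ an unnormalized product vector. For a product vector, $t_\psi=|\psi_x\psi_{\bar x}|$ is the same for every string $x$. (This identity also underlies the separability criteria of [22].) Since $|\psi_x|^2+|\psi_{\bar x}|^2\ge2t_\psi$, the outcome probability $P_\psi=\langle\psi|\rho_\sigma|\psi\rangle$ satisfies

$$P_\psi\ge\frac{\eta t_\psi}2,\qquad\left|\frac{\partial P_\psi}{\partial\sigma_x}\right|\le\frac{\eta t_\psi}K.$$

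Completeness of the measurement gives $\sum_\psi t_\psi\le\frac12\sum_\psi(|\psi_x|^2+|\psi_{\bar x}|^2)=1$. One copy thus carries Fisher information at most $\sum_\psi 2\eta t_\psi/K^2\le2\eta/K^2$ about $\sigma_x$. By the chain rule, $M$ adaptive measurements carry at most $2\eta M/K^2$.

Let $\hat\sigma_x$ be $K/\eta$ times the difference of the two estimated weights for $\{x,\bar x\}$. Then

$$\|\hat p-p\|_2^2\ge\frac{\eta^2}{2K^2}\sum_{\{x,\bar x\}}(\hat\sigma_x-\sigma_x)^2.$$

Give the coordinates independent squared-cosine priors, and apply van Trees to each one conditionally on the others. This proves (12).

For the last claim, project the estimate onto the convex family of diagonals of the $\rho_\sigma$, whose squared diameter is $\eta^2/(2K)$. Its mean squared error is then at most $\varepsilon^2+\eta^2/(200K)<\eta^2/(83K)$. If $M\le K^2/\eta$, this contradicts (12), because $4+8\pi^2<83$. ∎

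Part (a) shows that (7) is optimal for $\varepsilon\le\eta/4$. With $\alpha=(M\eta)^{-1/3}$, it also shows that the constant 2 in (10) is optimal as $\eta\to0$ and $M\eta\to\infty$.

Part (b) shows that the advantage over single-copy testing is unbounded. On large GHZ states, such tests need order $\varepsilon^{-4}$ copies where distimation needs order $\varepsilon^{-2}$. A test based on Bell sampling avoids this penalty, but delivers none of its copies.

We next evaluate the earlier circuits. Let $p(e)=\eta r_e$ for $e\neq0$, with $r$ a fixed positive probability vector. A nonzero syndrome has probability $\eta(Lr)(s)+O(\eta^2)$, with derivative $L(s,e)+O(\eta)$ in $p(e)$. A syndrome that needs $j\ge2$ faults has probability $\Theta(\eta^j)$ and derivatives $O(\eta^{j-1})$. The Fisher matrix of one block is therefore $Q/\eta+O(1)$, where $Q=L^{\mathsf T}\operatorname{diag}(Lr)^{-1}L$ and zero rows of $L$ are omitted.

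As $\eta\to0$, the Cramér–Rao bound on the mean squared error is thus $(A+o(1))\eta/M$, with

$$A=n\operatorname{tr}\big[(I+\mathbf 1\mathbf 1^{\mathsf T})Q^{-1}\big]. \tag{13}$$

The term $\mathbf 1\mathbf 1^{\mathsf T}$ accounts for the entry $p(0)$. Cauchy–Schwarz on each row of $L$ gives $Q\preceq n\operatorname{diag}(r)^{-1}$. Equality holds exactly when each row has one nonzero entry and each column sums to $n$. Hence $A\ge2$, with equality *exactly* for separating protocols.

Pauli tomography has $n=3$ and $L=\mathbf 1\mathbf 1^{\mathsf T}-I$. The three circuits of [3] have $n=6$ and twice this matrix. Double selection has $n=3$ and rows $(3,1,0)$, $(0,2,0)$, $(0,0,2)$, with columns ordered as $X,Y,Z$ errors. Substitution in (13) gives the corresponding entries of Table I.

**Table I.** Yield and mean squared error $A\eta/M$ for large $M$ and small $\eta$. The first two rows are worst-case lower bounds.

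| Strategy | Resource | Yield | $A$ |
|---|---|---|---|
| Any measurement | any stabilizer state | – | $\ge2$ |
| Any single-copy separable test | GHZ | 0 | $\ge(2^{m-1}-1)/4$ |
| Pauli tomography | Bell | 0 | 6 |
| Three 2-to-1 circuits [3] | Bell | 1/2 | 6 |
| Double selection [4] | Bell | 1/3 | $2r_X+3r_Y+3r_Z$ |
| Circuits of [3], rejects measured (Sec. IV-B) | Bell | 1/2 | $\le3$ |
| 2-to-1, rejects measured (Sec. IV-B) | CSS | 1/2 | $\le4$ |
| Checks $X^{\otimes n},Z^{\otimes n}$, $n$ even (Thm. 3) | Bell, CSS | $1-2/n$ | 2 |
| Protocol of the Corollary | any stabilizer state | $1-4/n$ | 2 |

For the 4-to-1 circuit with ideal gates and isotropic fidelity $0.99$, Oka *et al.* [5] give a fidelity standard deviation of $0.0880/\sqrt N$. This is a variance of $0.031/M$. With the 4-to-2 checks $X^{\otimes4},Z^{\otimes4}$, the estimator takes fourth roots of the $\hat\mu(y)$. Put $\lambda=1-4\eta/3$, so that the acceptance probability is $P=(1+3\lambda^4)/4$. The delta method gives the fidelity variance $P(1-P)/(4\lambda^6M)\approx0.0102/M$. The same four memories thus give a third of the variance and two outputs per accepted block.

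## IV. Challenges and open problems

### A. Imperfect hardware

Characterized noise causes no error floor in (6). Uncharacterized noise adds at most $2\kappa\xi/\tau$, which is $O(\xi/(n\tau))$ for the scores (8) and (9).

A floor of order $\xi/n$ is unavoidable, as an instance of the gauge freedom in Pauli noise learning [23]. Suppose the source is perfect and one node applies a fixed, nontrivial Pauli error to each arriving copy with probability $\xi/n$. The data are identical to those of ideal hardware and a source of infidelity $\xi/n$. The two diagonals are $\sqrt2\,\xi/n$ apart.

A one-sided guarantee needs no calibration. Use the scores (8), and run the estimator with $f=1$ and $\tau=\gamma^n$. Unknown Pauli hardware noise multiplies each ideal $\mu(y)$ by a factor of at most $1$. Since $c_w\ge0$ and $\Lambda$ is increasing, evaluating the estimator at the true means gives values at most $\lambda(w)$. The proof of Theorem 2, centered at these means, then gives

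$$p(0)\ge\tilde p(0)-\frac\kappa\tau\left(\sqrt{\frac{8\varphi\beta}N}+\frac{4\beta}{3N}\right)$$

with probability at least $1-\delta$. Here $\varphi$ is any upper bound on the probability of a nonzero syndrome.

### B. Near-term deployment

Nodes with two memories can run the 2-to-1 recurrence for CSS states [14]. After a transversal CNOT, they either measure the target copy in the $Z$ basis to learn $a_1+a_2$, or measure the control copy in the $X$ basis to learn $b_1+b_2$. By the overlap criterion, these syndromes alone cannot identify $p$.

The rejected copies supply what is missing. Choose between the two checks with a fair coin, and *after a rejection, measure the leftover copy in the other basis*. This reveals $s=e_1+e_2$. It costs one more exchange of outcomes per rejection and changes neither the yield nor the delivered states.

A block with $s\ne0$ is rejected with a known probability $q(s)\ge q_0=1/2$. In the estimator, use $S_w=(\chi_w-1)/2$ and replace $\chi_y(s)$ by

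$$1+\mathbf 1[\text{rejected}]\,\frac{\chi_y(s)-1}{q(s)}.$$

This variable has the same mean and lies in $[1-2/q_0,1]$. Its second moment about $1$ is larger by a factor of at most $1/q_0$. In the ideal case, the proofs of (6) and (10) therefore apply with their right-hand sides divided by $q_0$. This gives $A\le4$.

For Bell pairs, choosing uniformly among the three circuits of [3] gives $q_0=2/3$ and $A\le3$. Measuring the rejects thus halves the leading mean squared error of that scheme on the same hardware.

### C. Time-varying sources

Suppose the copies are independent, with infidelity at most $\eta<1/2$. Let consecutive diagonals differ by at most $\nu\le\eta^2$ in total variation. Fix the protocol, $\gamma$ and $\delta$, and assume ideal hardware.

To estimate the current diagonal, use the last $M$ copies. Assumption (iii) holds with $\xi=n\nu M$. Choosing $M=\Theta((\eta/\nu^2)^{1/3})$ in (6) gives tracking error $O((\eta\nu)^{1/3})$.

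No strategy has a better rate. In the family of Theorem 4(a), compare the constant source $\theta=\eta$ with one that descends at slope $\nu$ and reaches $\eta-2\varepsilon$ at the present time. For $\varepsilon=(\eta\nu)^{1/3}/4$, the total relative entropy is at most $(2\varepsilon/\nu+1)\,8\varepsilon^2/\eta\le1/2$. By Bretagnolle–Huber, every estimator errs by more than $\varepsilon$ on one of the two sources with probability above $0.15$.

### D. Remaining questions

The constant 2 is reached only when $n\eta$ is small, and the best constant for a fixed block at moderate fidelity is open. The factor $\gamma^{-n}$ in (6) degrades faster than the corresponding factor for Bell sampling [8], so our comparison with that method concerns $\gamma$ bounded away from zero. Finally, Theorem 4(b) treats GHZ states, and the size of the separation for other graphs remains to be determined.

## V. Summary

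A distillation protocol reveals the diagonal of its input exactly when its single-fault matrix has full column rank. One estimator then applies, and for explicit protocols on any stabilizer state its sample complexity is optimal and independent of the number of nodes. At high fidelity, separating protocols are as accurate as any global measurement and can deliver almost every copy. Single-copy tests of GHZ states are exponentially less accurate. The same estimator tracks drift at the optimal rate and can certify fidelity under uncalibrated Pauli noise.
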